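\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Chord diagrams of large genus on many backbones]{Chord diagrams of large genus on many backbones, and real zeros for cells in moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generating function $C_{g,b}(z)$ of connected chord diagrams of genus $g$ on $b$ backbones, which Andersen, Chekhov, Penner, Reidys and Su{\l}kowski computed by topological recursion for $g\le3$. We derive a linear recursion from their matrix model and solve it asymptotically in large genus, allowing $b$ to grow linearly with $g$. The result is accurate enough to locate every zero of $C_{g,b}$. All zeros are real if $g\ge Kb$ for an absolute constant $K$, and also if $g=0$. In these cases the numbers of cells of successive dimensions in the moduli space of bordered surfaces are log-concave. We also obtain asymptotic formulas for the numbers of diagrams and cells when $b=o(g)$.
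\end{abstract}

\maketitle

\noindent Keywords: chord diagrams, large genus, matrix model, moduli space, real zeros, RNA

\section*{Introduction}

Place $b\ge1$ labeled oriented intervals, the \emph{backbones}, along the real line. Join $2n$ of their interior points in pairs by \emph{chords} in the upper half plane, so that the result is connected. Thickening this \emph{chord diagram} gives an oriented surface of some genus $g$ with $n+2-2g-b\ge1$ boundary components. Let $c_{g,b}(n)$ be the number of such diagrams and put
\[
C_{g,b}(z)=\sum_n c_{g,b}(n)z^n .
\]
These numbers count the topological types of complexes of $b$ RNA molecules. They also determine the polynomial $T_{g,b}$ that counts by dimension the cells of Riemann's moduli space of genus $g$ surfaces with $b$ boundary components.

Andersen, Chekhov, Penner, Reidys and Su{\l}kowski \cite{ACPRS} showed that $\sum_b s^bC_{g,b}(t^2)/b!$ is, up to a constant, the genus $g$ free energy of the matrix model with potential $x^2/2-stx/(1-tx)$. They computed it for $g\le3$. Their procedure applies to any one genus, but does not show how the answer behaves as $g$ grows. We solve the model asymptotically for all large $g$ and up to linearly many backbones.

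For $(g,b)\ne(0,1)$ one has
\begin{equation}\label{form}
C_{g,b}(z)=\frac{z^{2g+b-1}\,p_{g,b}(z)}{(1-4z)^{3g-3+5b/2}},\qquad \deg p_{g,b}\le g+b-2,
\end{equation}
with $p_{g,b}$ a polynomial (Lemma \ref{structure}). Thus $C_{g,b}$ is determined up to a constant by its zeros.

\begin{thmA}
There is a constant $K$ such that, if $g\ge Kb$, or if $g=0$ and $b\ge2$, then $p_{g,b}$ has exactly $g+b-2$ zeros, all simple and negative. In these cases $T_{g,b}$ has only real zeros, so its coefficients are log-concave and unimodal.
\end{thmA}

For $g\ge Kb$ this follows from an asymptotic formula. Write
\[
z=u^{-2},\quad u=2\cosh\mu,\quad \gamma=2\sinh\mu,\quad A=A(\mu)=\sinh2\mu-2\mu,\quad k=2g-1,
\]
and define
\begin{equation}\label{Omega}
\Omega=\frac{\Gamma(k)\,k^{2b-2}}{\pi\,(b-1)!}\;\frac{\gamma^{b-3}}{A^{2g+2b-3}}\;e^{k\Theta},\qquad \mathcal C=u^b\,\Omega .
\end{equation}
Here $\Theta=\Theta(\mu,b/k)=O(b^2/k^2)$ is the holomorphic function given by \eqref{Theta}. The factor $e^{k\Theta}$ tends to one if $b=o(\sqrt g)$. Let $\Gamma^*(\nu)=\Gamma(\nu)e^\nu\nu^{1/2-\nu}/\sqrt{2\pi}$, which exceeds one for $\nu>0$.

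\begin{thmB}
{\rm(i)} For every compact interval in $(0,\frac14)$ there is $K$ such that, uniformly for $g\ge Kb$ and $z$ in a fixed complex neighborhood of the interval,
\[
C_{g,b}(z)=\mathcal C\,\bigl(1+O(b/g)\bigr).
\]
{\rm(ii)} Let $z<0$, so that $\mu=\eta+i\pi/2$ with $\eta>0$. There is $K$ such that, as $g\to\infty$, uniformly for $g\ge Kb$ and $|A|\le8k$,
\[
C_{g,b}(z)=2\,\Gamma^*(k/|A|)\,\Re\mathcal C+\bigl(O(b/g)+o(1)\bigr)|\mathcal C| .
\]
\end{thmB}

For instance, if $b=o(\sqrt g)$, the total number of cells is
\begin{equation}\label{total}
T_{g,b}(1)\sim\frac{2^{3/2-b}\,(2g+2b-4)!}{\pi\,(b-1)!\,\bigl(\frac34-\log2\bigr)^{2g+2b-3}} .
\end{equation}

The closest earlier results concern one backbone, where the Harer--Zagier recursion \cite{HZ} is available. In that case log-concavity is noted in \cite[\S1.2]{ACPRS}, and Li and Reidys \cite[Conjecture 2]{LR} conjectured that the zeros of $T_{g,1}$ are real. Theorem A gives their conjecture in large genus and extends it to many backbones. Asymptotics of $c_{g,1}(n)$ in high genus are in \cite{ACCR,EFLW}. For large genus asymptotics of intersection numbers with a fixed number of points, see \cite{EGGGL}.

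The factorial growth in \eqref{Omega} and the action $A$ are those predicted by the instanton calculus of \cite{MSW}. Our tools are the Riemann--Hilbert description of orthogonal polynomials \cite{FIK}, a change of variable to the Gaussian model in the spirit of \cite{AKT}, and Bender's principle for divergent series \cite{Be75}. The final count of sign changes follows the pattern of \cite{RS}. We expect Theorem A to hold for all $(g,b)\neq(0,1)$. We do not prove it for $0<g<Kb$, and we have not computed $K$.

Section \ref{s1} recalls shapes and the Gaussian resolvents. Section \ref{s2} prepares the spectral curve, and section \ref{s3} derives the linear recursion. Section \ref{s4} contains three estimates, which are applied in section \ref{s5}. Genus zero is treated in the appendix, where we also give a closed formula for $c_{0,b}(n)$.

\section{Background}\label{s1}

\subsection{Shapes}
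We use the shapes of \cite[\S1.1]{ACPRS}, and $T_{g,b}(y)=\sum_n t_{g,b}(n)y^n$ counts them by chords. For $2g+b>2$ they index the cells of the moduli space, and removing a chord lowers the dimension by one. By \cite[Theorem 1.2]{ACPRS},
\begin{equation}\label{shapes}
T_{g,b}(y)=\Bigl(\frac{y}{1+2y}\Bigr)^b\,C_{g,b}\Bigl(\frac{y(1+y)}{(1+2y)^2}\Bigr).
\end{equation}

\subsection{The Gaussian resolvents on the diagonal}
Let $H$ be an $N\times N$ Hermitian matrix with weight $e^{-N\tr H^2/2}$. For non-real $u$, the joint cumulants of the variables $\tr(u-H)^{-l}$ have asymptotic expansions in $1/N$ whose coefficients are given by Wick's theorem; see for instance \cite{BG}. Let $\langle l_1,\dots,l_m\rangle_g$ be the coefficient of $N^{2-2g-m}$. With $b$ entries,
\[
W_{g,b}(u):=\langle1,\dots,1\rangle_g=u^{-b}\,C_{g,b}(u^{-2}).
\]
The next lemma is in \cite{ACPRS} for $b\le3$. It reflects the usual pole structure of the topological recursion, and we include a proof.

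\begin{lemma}\label{structure}
Formula \eqref{form} holds for $(g,b)\ne(0,1)$.
\end{lemma}

\begin{proof}
Give a bracket the weight $d=6g-6+\sum(2l_i+3)$. We have $\langle1\rangle_0=(u-\gamma)/2$ and $\langle2\rangle_0=(u/\gamma-1)/2$. We claim that every other bracket is $\gamma^{-d}$ times a polynomial in $u$. For $\langle l\rangle_0$ this follows by differentiating $\langle3\rangle_0=\gamma^{-3}$.

For the remaining brackets, integration by parts gives the loop equation
\begin{multline*}
u\langle l,\mathbf l\rangle_g=\langle l-1,\mathbf l\rangle_g+\sum_{m\in\mathbf l}m\,\langle l+m+1,\mathbf l\setminus m\rangle_g\\
+\sum_{i+j=l+1}\Bigl(\langle i,j,\mathbf l\rangle_{g-1}+\sum\langle i,\mathbf l'\rangle_{g'}\langle j,\mathbf l''\rangle_{g''}\Bigr).
\end{multline*}
Here $i,j\ge1$, the inner sum runs over splittings of $g$ and $\mathbf l$, and $\langle0,\mathbf l\rangle_g=0$. Collecting the terms that contain $\langle1\rangle_0$ or $\langle2\rangle_0$, we find that $\gamma\langle l,\mathbf l\rangle_g$ is $(u/\gamma)\langle l-1,\mathbf l\rangle_g$ plus terms of total weight $d-1$. The claim follows by induction on $d$.

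For $W_{g,b}$ we have $d=6g-6+5b$. Hence $(1-4z)^{d/2}C_{g,b}$ is a polynomial in $z$ of degree at most $(d-b)/2=3g-3+2b$. It is divisible by $z^{2g+b-1}$ because $n\ge2g+b-1$.
\end{proof}

\section{The potential and its spectral curve}\label{s2}

Put $u=1/t$ and $w=s/t$. Up to a constant the potential is
\[
V(x)=\frac{x^2}2-\frac w{u-x}.
\]
For $\Im u>0$, the normalized partition function satisfies $\log Z\sim\sum N^{2-2g}w^bW_{g,b}/b!$ at each order in $w$. Since $\langle\tr V'(H)\rangle=0$, the mean of $\tr H$ in this model is
\begin{equation}\label{trH}
\langle\tr H\rangle=-\frac1N\,\partial_u\log Z\sim-\sum_{g,b}N^{1-2g}\,\frac{w^b}{b!}\,\partial_uW_{g,b}.
\end{equation}

For small $w$ define $\epsilon,\rho,\tau$ by
\begin{equation}\label{param}
\rho^2=\frac1{1-2\epsilon},\qquad u=2\rho(1+\epsilon)\tau,\qquad w=8\epsilon\rho^3(\tau^2-1)^{3/2},
\end{equation}
with $\epsilon=0$, $\rho=1$ and $\sqrt{\tau^2-1}=\sinh\mu$ at $w=0$. We parametrize the spectral curve and its effective potential by $x=2\rho(\epsilon\tau+\cosh\zeta)$ and
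\[
\phi=\rho^2\sinh2\zeta-2\zeta+4\epsilon\rho^2\tau\sinh\zeta+\frac{\sinh\zeta}{\sqrt{\tau^2-1}}\,\frac w{x-u}.
\]
Then $u-x=2\rho(\tau-\cosh\zeta)$, and differentiation gives
\begin{equation}\label{dphi}
\partial_\zeta\phi=4\rho^2\sinh^2\zeta\,\Bigl(1-\frac{\epsilon\tau}{\tau-\cosh\zeta}-\frac{\epsilon(\tau^2-1)}{(\tau-\cosh\zeta)^2}\Bigr).
\end{equation}
On the sheet $\Re\zeta>0$, the function $\mathsf g=\frac12(V-\phi-1)$ is regular at $x=u$, and
\[
\mathsf g=\log x+m_0-m_1/x+O(x^{-2})
\]
with coefficients $m_0,m_1$ that vanish at $w=0$. At $w=0$ we have $\phi=A(\zeta)$. The next lemma reduces the curve to this Gaussian case.

\begin{lemma}\label{xi}
Define $\lambda=\zeta+O(w)$ by $A(\lambda)=\phi$, and put $\xi=2\cosh\lambda$. The Taylor coefficients in $w$ of $\xi-x$ at fixed $x$ are holomorphic for $x\ne u$ and bounded at infinity.
\end{lemma}

\begin{proof}
Both $\phi+2\zeta$ and $A(\zeta)+2\zeta$ are odd and $2\pi i$-periodic. By \eqref{dphi}, $\phi$ and $A$ agree to second order at the points of $\pi i\mathbb Z$, which are the critical points of $A$. We can therefore apply the implicit function theorem everywhere away from the poles of $\phi$. At the critical points we first subtract the critical value and take cube roots. At $\Re\zeta=+\infty$ we write the equation for $\lambda-\zeta$ and divide it by $e^{2\zeta}$.

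The solution $\lambda-\zeta$ is odd, periodic and holomorphic in $e^{-\zeta}$, and it tends to $\log\rho$ at infinity. So $\xi$ is a holomorphic function of $x$ and equals $x+O(1)$.
\end{proof}

From now on $I_+$ is a fixed compact interval in $(0,\infty)$, and
\[
I_-=\{\eta+i\pi/2:\eta\ge0\},\qquad I=I_+\cup I_- .
\]
``Near'' means within a fixed distance, which may be decreased finitely many times. Near $I$ we have $|A|\asymp|\gamma|^2\asymp e^{2\Re\mu}$, and $\coth\mu$ is bounded. On $I_-$,
\[
u=2i\sinh\eta,\qquad \gamma=2i\cosh\eta,\qquad A=-(a+i\pi),\qquad a=\sinh2\eta+2\eta .
\]
In a neighborhood of the pole we use the coordinates
\[
x=u+\gamma X,\qquad w=\gamma^3XY .
\]

\begin{lemma}\label{local}
For $\mu$ near $I$ we have $\phi=A(\mu)+\gamma^2\Psi(X,Y)$. The functions $\Psi$ and $\lambda-\mu$ are holomorphic and uniformly bounded on a fixed polydisc, and both equal $X+Y$ plus terms of higher order. On $I_-$ the Taylor coefficients of $\Psi$ are real, and $\Psi(-X,-Y;-\eta)=-\Psi(X,Y;\eta)$.
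\end{lemma}

\begin{proof}
Equations \eqref{param} read
\[
XY=\epsilon\rho^3\Bigl(1+\coth^2\mu\,\Bigl[\frac{1-2\epsilon}{(1+\epsilon)^2}-1\Bigr]\Bigr)^{3/2},
\]
so $\epsilon=XY+\cdots$ uniformly. Next, $\cosh\zeta=\tau+X\sinh\mu/\rho$ gives $\zeta-\mu=X+\cdots$ uniformly. The last term of $\phi$ is $\gamma^2Y\sinh\zeta/\sqrt{\tau^2-1}$. Since $A'(\mu)=\gamma^2$, the assertions on $\Psi$ and $\lambda$ follow.

On $I_-$, the quantities $\epsilon$, $\tau/i$, $\zeta-i\pi/2$ and $\phi+i\pi$ are real for real $X,Y$. Under $(X,Y,\eta)\mapsto(-X,-Y,-\eta)$ the first is even and the other three are odd.
\end{proof}

\section{A linear recursion}\label{s3}

For $\xi=p+1/p$ with $p=e^\lambda$, let
\[
f(t)=\tfrac12(t-\xi)^2+\log t,\qquad \psi(t)=f(t)-f(p).
\]
The critical points of $f$ are $p^{\pm1}$, and $\psi(1/p)=A(\lambda)$. For $j=0,1$ define $\alpha_j(\hbar)=\sum_k\alpha_{j,k}\hbar^k$ by
\begin{equation}\label{alpha}
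\alpha_{j,k}=\frac{(-1)^k\,\Gamma(k+\frac12)}{\sqrt{2\pi}}\,\Res_{t=p}\,t^{-j}\psi(t)^{-k-1/2}.
\end{equation}
The branch is fixed by $\alpha_{j,0}=p^{-j}(1-p^{-2})^{-1/2}$. Set
\[
\mathcal G(\lambda)=\sum_k\mathcal G_k\hbar^k=\begin{pmatrix}\alpha_0(\hbar)&\alpha_1(-\hbar)\\ \alpha_1(\hbar)&\alpha_0(-\hbar)\end{pmatrix}.
\]
On power series in $X,Y$, let $\Pi$ be the projection that keeps the monomials $X^iY^j$ with $i<j$. It takes the principal part at $x=u$ at each order in $w$.

\begin{proposition}\label{exact}
There is a unique matrix series $\mathcal S$ in $X,Y,\hbar$ such that $\Pi\mathcal S=\mathcal S-\mathbf1$ and $\Pi(\mathcal S\,\mathcal G(\lambda))=0$, where $\lambda=\lambda(X,Y)$. For $g,b\ge1$,
\begin{equation}\label{formula}
\partial_\mu W_{g,b}=b!\;\gamma^{2-3b}\;[\hbar^{2g-1}X^{b-1}Y^b]\,\mathcal S_{11}.
\end{equation}
\end{proposition}

\begin{proof}
The two conditions are equivalent to
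\begin{equation}\label{iter}
\mathcal S=\mathbf1-\Pi\bigl(\mathcal S\,(\mathcal G(\lambda)\mathcal G(\mu)^{-1}-\mathbf1)\bigr).
\end{equation}
The inner bracket vanishes at $X=Y=0$, so iteration gives a unique solution. Both sides of \eqref{formula} are analytic in $\mu$, so we may assume $\Im u>0$.

Let $\pi_n$ be the monic orthogonal polynomials for $d\nu=c_Ne^{-NV(y)}dy$ on $\mathbb R$, regarded as series in $w$. Choose $c_N$ so that $h=\int\pi_{N-1}^2d\nu$ equals one at $w=0$. As in \cite{FIK}, put
\[
\mathcal P(x)=\begin{pmatrix}\pi_N(x)&\int\frac{\pi_N\,d\nu}{x-y}\\[2pt] h^{-1}\pi_{N-1}(x)&h^{-1}\int\frac{\pi_{N-1}\,d\nu}{x-y}\end{pmatrix},\qquad
\mathcal Q=e^{Nm_0\sigma_3}\,\mathcal P\,e^{-N\mathsf g\sigma_3},
\]
where $\sigma_3=\operatorname{diag}(1,-1)$. Then $\det\mathcal P=1$ and $\mathcal Q=\mathbf1+O(1/x)$. The matrix $\mathcal Pe^{-NV\sigma_3/2}$ has a jump across $\mathbb R$ that depends on neither $x$ nor $w$.

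Let a superscript $0$ denote the value at $w=0$. Since $A(\lambda)=\phi$,
\[
\mathcal S_N:=\mathcal Q(x)\,\mathcal Q^0(\xi)^{-1}
=e^{Nm_0\sigma_3}\bigl(\mathcal P(x)e^{-NV(x)\sigma_3/2}\bigr)\bigl(\mathcal P^0(\xi)e^{-N\xi^2\sigma_3/4}\bigr)^{-1}.
\]
The jumps cancel. By Lemma \ref{xi}, each Taylor coefficient of $\mathcal S_N$ in $w$ is holomorphic for $x\neq u$, and $\mathcal S_N\to\mathbf1$ at infinity. By Lemma \ref{local}, the singularity at $u$ is a pole and $\mathcal S_N$ is a power series in $X,Y$. Moreover $\mathcal S_N\mathcal Q^0(\xi)=\mathcal Q$ is regular at $u$. Hence $\mathcal S_N$ solves \eqref{iter} with $\mathcal Q^0$ in place of $\mathcal G$. Each of its coefficients is therefore a polynomial in finitely many derivatives of $\mathcal Q^0$ at $u$.

The entries of $\mathcal P^0(\xi)$ are the Gaussian means of $(\xi+iy)^{N-j}$ and $(\xi-y)^{-N-j}$, for $j=0,1$ and $y$ centered of variance $1/N$. For the second column this follows from Rodrigues' formula. They are thus integrals of $t^{-j}e^{\pm Nf(t)}$, and $\mathsf g^0=f(p)$. The classical Plancherel--Rotach expansion at the saddle $t=p$ gives $\mathcal Q^0\sim\mathcal G$ with $\hbar=1/N$, locally uniformly for $\Im\xi>0$. Formula \eqref{alpha} is the result of the substitution $\psi=r^2/2$ followed by termwise Gaussian integration. Consequently $\mathcal S_N\sim\mathcal S$ coefficientwise.

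Finally, $\pi_N(x)=\langle\det(x-H)\rangle$ and $\mathcal Q^0_{11}=1+O(x^{-2})$. Comparing coefficients of $1/x$ in $\mathcal Q=\mathcal S_N\mathcal Q^0(\xi)$ gives
\begin{equation}\label{res}
\Res_{x=u}(\mathcal S_N)_{11}=Nm_1-\langle\tr H\rangle .
\end{equation}
Now use \eqref{trH}, $X^{b-1}Y^b=(w/\gamma^3)^b\gamma/(x-u)$ and $\partial_\mu=\gamma\partial_u$.
\end{proof}

It is useful to rearrange \eqref{iter} by powers of $\hbar$. We have $\mathcal G_0(\lambda)=e^{\varphi\sigma_1}$, where $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\tanh\varphi=1/p$. Put
\[
E=e^{-\sigma_1\Pi\varphi},\qquad M=E\,\mathcal G_0(\lambda),\qquad J_k=E\,\mathcal G_k(\lambda)\,M^{-1}.
\]
The projection $\Pi$ does not increase the norm $\sum|c_{ij}|r^{i+j}$. So on a fixed polydisc $E$ and $M^{-1}$ are bounded, and their off-diagonal entries are $O(1/|\gamma|)$.

Write $\mathcal S=\mathcal RE$. Since $\Pi M=0$, we obtain $\mathcal R_0=\mathbf1$ and the linear recursion $\mathcal R_k=-\sum_{i\ge1}\Pi(\mathcal R_{k-i}J_i)$. Its solution is
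\begin{equation}\label{comp}
\mathcal R_k=\sum_{k_1+\dots+k_m=k}(-1)^m\,\Pi\bigl(\cdots\Pi(\Pi(J_{k_1})J_{k_2})\cdots J_{k_m}\bigr),\qquad k_i\ge1 .
\end{equation}
Both $\mathcal R-\mathbf1$ and $E-\mathbf1$ are principal parts, so their residues add. Hence $\mathcal S$ may be replaced by $\mathcal R$ in \eqref{formula}.

\section{Late terms and large powers}\label{s4}

The first estimate relates the late terms at one saddle of $f$ to the other saddle, as in \cite{BH}. What we need is uniformity along the whole of $I_-$. In this lemma $A=A(\lambda)$. We put $\mathfrak m=|A|$ near $I_+$ and $\mathfrak m=\min(|A|,|A+2\pi i|)$ near $I_-$.

\begin{lemma}\label{late}
Uniformly for $k\ge1$ and $\lambda$ near $I$, we have $\alpha_{j,k}=O(\Gamma(k)\mathfrak m^{-k})$ and
\[
\alpha_{j,k}=\frac{(-1)^k\Gamma(k)}{2\pi}\,\alpha_{1-j,0}\Bigl(\frac{B_{j,k}}{A^k}-\frac{\tilde B_{j,k}}{(A+2\pi i)^k}\Bigr),
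\]
where $B_{j,k}$ and $\tilde B_{j,k}$ are holomorphic and $O(1+|A/k|^{1/2})$. Near $I_+$ we have $\tilde B_{j,k}=0$ and $B_{j,k}=1+O(1/k)$. On $I_-$ both equal $\Gamma^*(k/|A|)+o(1)$ as $k\to\infty$, uniformly for $|A|=O(k)$.
\end{lemma}

\begin{proof}
\emph{Near $I_+$.} Let $\lambda\in I_+$. Follow the curve from $1/p$ into the upper half plane along which $\psi$ is real and increasing. It cannot return to the real axis, because $\psi(p)=0$, $\Re\psi\to-\infty$ at $0$, and $\Im\psi=\pi$ on the negative axis. On it $\Im t\,(\Re t-\xi)+\arg t=0$, so it tends to infinity with $\arg t\to\pi$.

Close this curve and its mirror image by a large arc through the positive axis. Along the resulting contour $\psi$ winds twice around zero, so its only zero inside is the double zero $p$. The residue \eqref{alpha} is thus an integral over this contour, on which $|\psi|$ has a unique and nondegenerate minimum at $1/p$. This property persists for nearby complex $\lambda$ if we translate the contour to pass through $1/p$. The saddle point method, with $\psi''(1/p)=1-p^2$, gives the assertions.

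\emph{Near $I_-$.} Let $\lambda=\eta+i\pi/2$ and cut the $t$-plane along $t=v/p$, $v>0$. On the two banks $-\psi$ equals $a+\delta(v)\pm i\pi$, where
\[
\delta(v)=v-1-\log v+\tfrac12e^{-2\eta}(v-1)^2\ge0 .
\]
These values lie in the closed right half plane, and $\psi\sim t^2/2$ at infinity. The argument principle again shows that $p$ is the only zero of $\psi$. Expanding the contour in \eqref{alpha} onto the cut gives
\begin{equation}\label{hankel}
\alpha_{j,k}=\frac{\Gamma(k+\frac12)\,p^{j-1}}{(2\pi)^{3/2}}\int_0^\infty\Bigl[(a+i\pi+\delta)^{-k-\frac12}-(a-i\pi+\delta)^{-k-\frac12}\Bigr]\frac{dv}{v^j}.
\end{equation}
With $\mathcal A=a+i\pi=-A$, this is the stated decomposition for
\[
B_{j,k}=\frac{\Gamma(k+\frac12)}{\Gamma(k)}\sqrt{\frac{1+e^{-2\eta}}{2\pi\mathcal A}}\int_0^\infty\Bigl(1+\frac\delta{\mathcal A}\Bigr)^{-k-\frac12}\frac{dv}{v^j}.
\]
The function $\tilde B_{j,k}$ is the same with $a-i\pi$ for $\mathcal A$. It is treated by complex conjugation.

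Rotate a short segment of the path around $v=1$ through the angle $\pi/8$, and join it to the real axis by circular arcs. For real $\eta\ge0$ we then have $\arg(\delta/\mathcal A)\in[-\pi/2,\pi/3]$. This argument lies in $[-\pi/3,\pi/3]$ unless $|\mathcal A|$ is bounded and $v$ is off the segment. In that case $|\delta/\mathcal A|$ is bounded below. In either case, for some fixed $c>0$,
\begin{equation}\label{lower}
|1+\delta/\mathcal A|\ge1+c\,|\delta/\mathcal A| .
\end{equation}
A small complex change of $\eta$ multiplies $\delta/\mathcal A$ by a factor uniformly close to one. So \eqref{lower} holds near $I_-$.

The part of the path where $|\delta|\le R$ has measure $O(\sqrt R+R)$ for $|v^{-j}dv|$. Hence the integral of the modulus of the integrand in $B_{j,k}$ is $O(|A/k|^{1/2}+|A/k|)$. This bounds $B_{j,k}$, and it bounds $\alpha_{j,k}$ when $|A|=O(k)$. If $|A|/k$ is large, the real path satisfies \eqref{lower} for both terms of \eqref{hankel}. Their difference is then $O(k/|A|)$ times either term, which gives the bound on $\alpha_{j,k}$ in this case too.

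For the limit it suffices to consider sequences along which $k/|A|$ converges in $(0,\infty]$. If the limit is infinite, the substitution $v=1+r\,|A/k|^{1/2}$ gives a Gaussian integral and $B_{j,k}\to1$. If the limit $\nu$ is finite, then $\eta\to\infty$ and
\[
B_{j,k}\longrightarrow\sqrt{\frac\nu{2\pi}}\int_0^\infty e^{-\nu(v-1-\log v)}\frac{dv}{v^j}=\Gamma^*(\nu).
\]
In both cases \eqref{lower} supplies dominated convergence.
\end{proof}

The second estimate concerns the coefficients of large powers; compare \cite{Ga}. Put
\[
\kappa=-\gamma^2/A(\mu),\qquad L=-\log(1-\kappa\Psi),\qquad \beta=b/k,
\]
so that $|\kappa|\asymp1$ and $\phi^{-k}=A(\mu)^{-k}e^{kL}$. For small $\beta$, the equations $X\partial_XL=Y\partial_YL=\beta$ have a unique solution with $X_0,Y_0=\beta/\kappa+O(\beta^2)$. Define
\begin{equation}\label{Theta}
\Theta=L(X_0,Y_0)-2\beta-\beta\log\frac{\kappa^2X_0Y_0}{\beta^2}=O(\beta^2),
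\end{equation}
and put $\mathcal E=(k\kappa)^{2b-1}e^{k\Theta}/((b-1)!\,b!)$.

\begin{lemma}\label{powers}
Let $\beta$ be small and $b\ge1$. On the torus $|X|=|X_0|$, $|Y|=|Y_0|$, the maximum of $|e^L|$ is attained at $(X_0,Y_0)$, and
\[
|X_0^{1-b}Y_0^{-b}e^{kL(X_0,Y_0)}|\asymp b\,|\mathcal E| .
\]
If $D$ is holomorphic and uniformly bounded on a fixed polydisc, then
\[
[X^{b-1}Y^b]\,De^{kL}=\mathcal E\,\bigl(D(0,0)+O(\beta)\bigr).
\]
\end{lemma}

\begin{proof}
Write $X=X_0e^{i\theta}$ and $Y=Y_0e^{i\theta'}$ with $|\theta|,|\theta'|\le\pi$. The saddle equations give
\[
L-L(X_0,Y_0)=\beta(e^{i\theta}+e^{i\theta'}-2)+O\bigl(\beta^2(\theta^2+\theta'^2)\bigr),
\]
which proves the first assertion. By Cauchy's formula the coefficient is $X_0^{1-b}Y_0^{-b}e^{kL(X_0,Y_0)}$ times the mean over $\theta,\theta'$ of
\[
D\,e^{i\theta}\exp\Bigl(b(e^{i\theta}-1-i\theta)+b(e^{i\theta'}-1-i\theta')+O\bigl(\beta b(\theta^2+\theta'^2)\bigr)\Bigr).
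\]
The exponential is bounded by $e^{-cb(\theta^2+\theta'^2)}$. So replacing $D$ by $D(0,0)$ and dropping the error term changes the mean by $O(\beta/b)$. What remains is exactly $D(0,0)$ times
\[
\frac{b^{2b-1}e^{-2b}}{(b-1)!\,b!}\asymp\frac1b .
\]
The other assertions now follow from \eqref{Theta} and $X_0=(\beta/\kappa)(1+O(\beta))$.
\end{proof}

The third estimate is a form of Bender's lemma \cite{Be75}.

\begin{lemma}\label{bender}
Fix $c>0$ and an integer $r\ge0$. The sum of $c^m\prod\Gamma(k_i)$ over the compositions $k_1+\dots+k_m=k$ with all $k_i\le k-r$ is $O(\Gamma(k-r))$.
\end{lemma}

\begin{proof}
Since $\sum_ii!\,(n-i)!\le3\,n!$, the compositions with $m$ parts contribute at most $(3c)^m(k-m)!$. The sum of these bounds over $m>r$ is $O(\Gamma(k-r))$. If $2\le m\le r$, the largest part $l$ lies in $[k/r,k-r]$, and the other parts contribute $O(\Gamma(k-l))$. The sum of $\Gamma(l)\Gamma(k-l)$ over this range is $O(\Gamma(k-r))$.
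\end{proof}

\section{Solution of the model in large genus}\label{s5}

Throughout this section $k=2g-1$ is large, $\beta=b/k$ is small, $A=A(\mu)$ and $W=W_{g,b}$. Near $I_-$, a tilde on $\kappa$, $\Theta$ or $\Omega$ means that $A$ is replaced by $A+2\pi i$, with $\gamma$ and $\Psi$ unchanged. Near $I_+$, terms with a tilde are to be omitted.

\subsection{Resolvents}

We first record the properties of the main term. From \eqref{Omega} and Cauchy's estimate for $\Theta$,
\begin{equation}\label{logder}
\omega:=\partial_\mu\log\Omega=k\kappa+O(b),\qquad
b!\,\gamma^{2-3b}\,\frac{\Gamma(k)}{\pi\gamma}\,A^{-k}\mathcal E=k\kappa\,\Omega .
\end{equation}
On $I_-$ we have $A+2\pi i=\bar A$, and $\Psi$ has real coefficients. Therefore
\begin{equation}\label{conj}
\tilde\Theta=\bar\Theta,\qquad\tilde\Omega=(-1)^{b-1}\bar\Omega .
\end{equation}
Also $\kappa(-\eta)=-\overline{\kappa(\eta)}$, so the symmetry in Lemma \ref{local} gives $\Theta(-\eta)=\overline{\Theta(\eta)}$. In particular $\Theta$ is real at $\eta=0$, and $|\Omega|$ is even in $\eta$. The error in $\Re\omega=k\Re\kappa+O(b)$ is thus odd, and hence $O(b\min(\eta,1))$. Since $\Re\kappa=-4a\cosh^2\eta/|A|^2$, we obtain
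\begin{equation}\label{decay}
\partial_\eta\log|\Omega|\le-ck\min(\eta,1)\qquad\text{on }I_- .
\end{equation}

\begin{proof}[Proof of Theorem B]
We insert \eqref{comp} into \eqref{formula}, estimate the terms, and integrate in $\mu$.

\emph{Step 1: compositions with no large part.} Let $\mu$ be near $I_+$ or on $I_-$. On the torus of Lemma \ref{powers} we have $|\phi|\ge|\phi(X_0,Y_0)|$. For $\mu\in I_-$ the same lower bound holds for $|\phi+2\pi i|$, by complex conjugation. Lemma \ref{late} then gives
\[
|J_l|\le c\,\Gamma(l)\,|\phi(X_0,Y_0)|^{-l}
\]
on the torus for all $l\ge1$. The operator $\Pi$ is an orthogonal projection in $L^2$ of the torus. Lemmas \ref{powers} and \ref{bender} and formula \eqref{logder} now show that the compositions with all parts at most $k-r$ contribute $O(bk^{1-r}|\gamma\Omega|)$ to $\partial_\mu W$. With $r=0$ this gives
\begin{equation}\label{crude}
\partial_\mu W=O(k^2|\gamma\Omega|).
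\end{equation}
With $r=6$ and $|A|=O(k)$, the contribution is $O(k^{-3}|\Omega|)$.

\emph{Step 2: compositions with a large part.} Let $\mu$ be near $I$ with $|A|=O(k)$. There remain boundedly many compositions, each with one part $k-i$, where $0\le i\le5$.

The coefficient $[X^{b-1}Y^b]$ is a residue in $X$ at fixed $w$, and the transpose of $\Pi$ for the residue pairing is $1-\Pi$. So, up to sign, each term has the same coefficient as a product $U_1J_{k-i}U_2$, where $U_1,U_2$ are built from the other factors $J_l$ by projections. These factors are $O(|A|^{-l})$. Hence the product of the norms of $U_1$ and $U_2$ on a fixed polydisc is $O(|A|^{-i})$.

Insert the decomposition of Lemma \ref{late} for $J_{k-i}$. The sum of the $(1,1)$ entries takes the form
\[
\frac{\Gamma(k)}{\pi\gamma}\,[X^{b-1}Y^b]\Bigl(D\,\phi^{-k}-\tilde D\,(\phi+2\pi i)^{-k}\Bigr),
\]
with $D,\tilde D$ holomorphic in $X,Y,\mu$. The terms with $i\ge1$ contribute $O(|\gamma|/k)$ to $D$ and $\tilde D$.

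The term with $i=0$ is $-(E\mathcal G_kM^{-1})_{11}$. Its contribution is bounded, for two reasons. The diagonal entries of $\mathcal G_k$ carry the factor $\alpha_{1,0}=O(1/|\gamma|)$, and the off-diagonal entries are multiplied by an off-diagonal entry of $E$ or $M^{-1}$. At $X=Y=0$ this term equals $-\alpha_{0,0}\alpha_{0,k}-\alpha_{1,0}\alpha_{1,k}$, because $k$ is odd. As $\alpha_{0,0}\alpha_{1,0}=1/\gamma$, we find
\[
D(0,0)=\tfrac12(B_{0,k}+B_{1,k})+O(|\gamma|/k),
\]
and likewise for $\tilde D$.

Apply Lemma \ref{powers} and \eqref{logder}, and add the error from Step 1. For $\mu$ near $I_+$, and for $\mu\in I_-$ with $|A|=O(k)$, we obtain
\begin{equation}\label{deriv}
\partial_\mu W=\omega\Lambda_0\Omega-\tilde\omega\tilde\Lambda_0\tilde\Omega+O(k^{-3}|\Omega|).
\end{equation}
Here $\Lambda_0,\tilde\Lambda_0$ are holomorphic and bounded near the part of $I$ where $|A|=O(k)$. Near $I_+$ we have $\Lambda_0=1+O(\beta)$. On $I_-$ both functions equal $\Gamma^*(k/|A|)+O(\beta)+o(1)$.

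\emph{Step 3: integration.} Put $\Lambda_{i+1}=-\omega^{-1}\partial_\mu\Lambda_i$, which is $O(k^{-i-1})$ by Cauchy's estimate. Let $\Lambda=\Lambda_0+\Lambda_1+\Lambda_2$, and define $\tilde\Lambda$ in the same way. Then $\partial_\mu(\Lambda\Omega)=\omega(\Lambda_0-\Lambda_3)\Omega$, so \eqref{deriv} gives
\begin{equation}\label{rem}
\partial_\mu\bigl(W-\Lambda\Omega+\tilde\Lambda\tilde\Omega\bigr)=O(k^{-2}|\Omega|).
\end{equation}

For (ii), let $\mu\in I_-$ with $|A|\le8k$, and let $\mu_1\in I_-$ be the point where $|A|=16k$. Since $W$ vanishes at infinity, \eqref{crude} and \eqref{decay} show that $W(\mu_1)$ and $\Omega(\mu_1)$ are $O(e^{-ck}|\Omega(\mu)|)$. Integrate \eqref{rem} from $\mu$ to $\mu_1$. The path has length $O(\log k)$ and $|\Omega|$ decreases along it, so
\[
W=\Lambda\Omega-\tilde\Lambda\tilde\Omega+O(k^{-1}|\Omega|).
\]
Multiplying by $u^b$ and using \eqref{conj} proves (ii).

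For (i), choose $I_+$ to extend beyond the given range of $\mu$, and let $\mu_1$ be its right endpoint. The series $W$ in $1/u$ has nonnegative coefficients and no constant term, so $0\le W\le u|\partial_uW|$ at $\mu_1$. Hence $W(\mu_1)=O(k^2|\Omega(\mu_1)|)$ by \eqref{crude}. On the segment from $\mu$ to $\mu_1$, $|\Omega|$ decays at a rate proportional to $k$, because $\kappa$ is close to a negative number. Integrating \eqref{rem} gives $W=\Omega(1+O(\beta))$.
\end{proof}

\subsection{Zeros}

\begin{proof}[Proof of Theorem A for $g\ge Kb$]
On $I_-$ with $\eta>0$, formula \eqref{Omega} gives
\[
\Re\mathcal C=(-1)^{b-1}|\mathcal C|\sin\vartheta,\qquad
\vartheta=(2g+2b-3)\arg(a+i\pi)-k\Im\Theta .
\]
Since $\Theta$ is real at $\eta=0$, we have $\vartheta(0)=(g+b-\frac32)\pi$. The proof of Theorem B(ii), before multiplication by $u^b$, also gives the sign of $i^{-b}W$ at $\eta=0$.

With $\Psi$ fixed, $\Theta$ is a holomorphic function of $\kappa$ that is $O(\beta^2)$ and is real for real $\kappa$. Hence $\Im\Theta=O(\beta^2/|A|)$ for large $\eta$. At the point where $|A|=8k$ we therefore have
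\[
\vartheta\le2k\arcsin\frac{\pi}{8k}+O(\beta^2)<\frac\pi2 .
\]
So, as $\eta$ increases from $0$ to this point, $\vartheta$ takes in turn the values $(j-\frac12)\pi$ for $j=g+b-1,\dots,1$.

Take $K$ so large that the error in Theorem B(ii) is less than $|\mathcal C|$. At these $g+b-1$ points the real function $i^{-b}W$ is then nonzero and alternates in sign. This gives $g+b-2$ distinct zeros with $\eta>0$, that is, with $z<0$. By \eqref{form} they are all the zeros of $p_{g,b}$, and they are simple.

Write $p_{g,b}=p_{g,b}(0)\prod(1+z/z_j)$ with $z_j>0$. Then \eqref{shapes} becomes
\[
T_{g,b}(y)=p_{g,b}(0)\,y^{2g+2b-1}(1+y)^{2g+b-1}\prod_{j=1}^{g+b-2}\Bigl((1+2y)^2+\frac{y(1+y)}{z_j}\Bigr).
\]
Each quadratic factor is positive at $0$ and $-1$ and negative at $-\frac12$, so its zeros are real. Newton's inequalities give log-concavity.
\end{proof}

If $b=o(g)$, the error in Theorem B(ii) is $o(|\mathcal C|)$, so the $j$th zero counted from the origin occurs at $\vartheta=j\pi+o(1)$. If $b=o(\sqrt g)$, this zero is therefore $z=-1/(4\sinh^2\eta_j)$, where
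\[
\sinh2\eta_j+2\eta_j=\pi\cot\frac{\pi(j+o(1))}{2g+2b-3},\qquad 1\le j\le g+b-2 .
\]

\subsection{Diagrams and cells}

Let $\mathcal T(y)$ be the right-hand side of \eqref{shapes} with $\mathcal C$ in place of $C_{g,b}$.

\begin{corollary}
Let $g\to\infty$ and $b=o(g)$. Uniformly for $n/g$ in compact subsets of $(2,\infty)$ and of $(2,6)$ respectively,
\[
c_{g,b}(n)\sim\frac{\mathcal C(z)\,z^{-n}}{\sqrt{2\pi\,(z\partial_z)^2\log\mathcal C}},\qquad
t_{g,b}(n)\sim\frac{\mathcal T(y)\,y^{-n}}{\sqrt{2\pi\,(y\partial_y)^2\log\mathcal T}} .
\]
Here $z$ and $y$ are the solutions of $z\partial_z\log\mathcal C=n$ and $y\partial_y\log\mathcal T=n$ in suitable compact subintervals of $(0,\frac14)$ and $(0,\infty)$. If $b=o(\sqrt g)$, then \eqref{total} holds.
\end{corollary}

\begin{proof}
By Theorem A and \eqref{form}, the distribution $c_{g,b}(n)z^n/C_{g,b}(z)$ is a shifted convolution of Bernoulli distributions with a negative binomial distribution of index at least one. The distribution $t_{g,b}(n)y^n/T_{g,b}(y)$ is a shifted convolution of Bernoulli distributions. Both are log-concave with variance of order $g$, and both are asymptotically normal by Lyapunov's theorem. For log-concave distributions, asymptotic normality implies the local limit theorem \cite{Be73}.

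By Theorem B(i) and Cauchy's estimate, the means and variances may be computed from $\mathcal C$ and $\mathcal T$ with error $O(b/g)$. The means are
\[
\frac{2g\sinh2\mu}{A}+O(b)\qquad\text{and}\qquad\frac{2g\sinh2\mu}{A\,(1+y)(1+2y)}+O(b),
\]
where $\tanh\mu=1/(1+2y)$ in the second formula. Their leading terms cover $(2g,\infty)$ and $(2g,6g)$.

Finally, $y=1$ corresponds to $u=3/\sqrt2$, $\gamma=1/\sqrt2$ and $A=\frac34-\log2$. If $b=o(\sqrt g)$, then $\Gamma(k)k^{2b-2}\sim(2g+2b-4)!$, which gives \eqref{total}.
\end{proof}

\appendix

\section{Genus zero}

The terms of order $N$ in \eqref{trH} and \eqref{res} give $m_1=-\sum_bw^b\partial_uW_{0,b}/b!$. The function $(\partial_u+\partial_x)\phi$ is odd and periodic in $\zeta$, has no finite poles, and equals $x+O(1)$ at infinity. It is therefore $2\rho\sinh\zeta$. Comparing coefficients of $1/x$ in $(\partial_u+\partial_x)\mathsf g$ yields the familiar one-cut identity
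\[
\sum_{b\ge1}\frac{w^b}{b!}\,\partial_u^2W_{0,b}=\rho^2-1=\frac{2\epsilon}{1-2\epsilon}.
\]
By \eqref{param}, $w=\epsilon\bigl(u^2(1+\epsilon)^{-2}-4(1-2\epsilon)^{-1}\bigr)^{3/2}$. Lagrange inversion now gives, for $b\ge2$ and $j\ge0$,
\begin{equation}\label{planar}
c_{0,b}(b-1+j)=\frac{(b-1)!}{\nu}\;\frac{4^j(\nu)_j}{j!}\;\frac{q_{b-1}(j)}{2j+2\nu+1}.
\end{equation}
Here $\nu=3b/2-1$, $(\nu)_j$ is the rising factorial, and
\[
q_n(j)=[\epsilon^n]\,(1+\epsilon)^{3b+2j}(1-2\epsilon)^{-j-2}
\]
is a polynomial of degree $n$ in $j$. For $b=4$ we have $q_3(0)=660$ and $q_3(1)=1326$. These give the values $72$ and $2448$ counted directly in \cite{ACPRS}.

\begin{proof}[Proof of Theorem A for $g=0$]
Logarithmic differentiation in $\epsilon$ gives
\[
(n+1)q_{n+1}=(3b+4j+4+n)\,q_n-2(3b+j-n-1)\,q_{n-1}.
\]
For $-\nu\le j\le0$ and $n\le b-2$, the factor $3b+j-n-1$ is positive. So, as in Sturm's theorem, the number of sign changes in $q_0,\dots,q_{b-1}$ varies only at zeros of $q_{b-1}$, and by at most one at each.

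At $j=0$ all the $q_n$ are positive. At $j=-\nu$ the generating function is $(1+\epsilon)^2(1-2\epsilon)^{\nu-2}$, whence
\[
q_n(-\nu)=(-2)^{n-2}\binom\nu n\,\frac{(2\nu-3n)^2-4\nu+3n}{\nu(\nu-1)} .
\]
The binomial coefficient is positive for $n\le b-1$. The numerator is convex in $n$, positive at $n=0$, and equal to $2-3b<0$ at $n=b-1$. There are thus $b-2$ sign changes at $j=-\nu$, and $q_{b-1}$ has at least $b-2$ zeros in $(-\nu,0)$.

The remaining zero is $j=-\nu-\frac12$. Indeed, there the generating function is $(1+\epsilon)(1-2\epsilon)^{m}$ with $m=(3b-5)/2$, and $\binom m{b-2}=2\binom m{b-1}$. Hence \eqref{planar} reads
\[
C_{0,b}(z)=\mathrm{const}\cdot z^{b-1}\prod_{i=1}^{b-2}(z\partial_z+\nu_i)\;(1-4z)^{-\nu},\qquad0<\nu_i<\nu .
\]

Apply the operators one at a time. Each intermediate function $F$ is $O(|z|^{-\nu})$ at $-\infty$, so $|z|^{\nu_i}F$ vanishes at both ends of the negative axis. By Rolle's theorem each operator adds at least one distinct negative zero. So $p_{0,b}$ has $b-2$ distinct negative zeros, and by \eqref{form} it has no others. The assertion on $T_{0,b}$ follows as in section \ref{s5}.
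\end{proof}

\end{document}
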